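\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Walls of Integrable Mechanical Billiards Are Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the billiard defined by an arbitrary analytic mechanical system on a surface and an analytic wall. We prove that if it is integrable near the wall for an interval of energies, then the wall is a geodesic, a curve of equilibria, or an orbit of the force field or of its opposite. Integrability may mean either an analytic first integral near a single grazing vector, or a continuous foliation of a grazing collar by invariant curves. As a consequence we classify the integrable analytic walls, closed or not, of the Kepler-Coulomb and Hooke problems in the plane, on the sphere and on the pseudosphere. We also show that, under a non-degeneracy condition, integrability always comes from a projectively corresponding system.
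\end{abstract}

\maketitle

\section{Introduction}

In \cite{Zhao}, Zhao gave a projective explanation of the first integral which Gallavotti and Jauslin \cite{GJ} had found for Boltzmann's billiard \cite{Boltzmann} without centrifugal force, that is, for the Kepler problem with a straight wall. Takeuchi and Zhao \cite{TZ1}, \cite{TZ2} then showed that every conic focused at a Kepler center, and every conic centered at a Hooke center, is an integrable wall in each of the three geometries of constant curvature. The curved walls in this list have a feature in common: each is itself an orbit of the underlying problem, for one of the two signs of the mass.

The converse question, raised in \cite{TZ1}, is known as the Birkhoff conjecture for Kepler billiards. For closed strictly convex analytic walls in the plane, Baranzini, Barutello, De Blasi and Terracini \cite{BBDT} proved that analytic integrability at high energies forces a focused ellipse, except possibly for one position of the center. A result at zero energy is given in \cite{Zhao0}, and the two-center problem at non-negative energies is treated in \cite{BT}. These proofs use a closed wall and the Newtonian singularities inside it. For billiards without force, a proof of the near-boundary Birkhoff conjecture has recently been given in the preprints \cite{OA1}, \cite{OA2}.

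Here we prove that the common feature above is a law for \emph{all} analytic metrics and potentials. Call a wall \emph{free} if it is a geodesic, a curve of equilibria, or an orbit of the force field or of its opposite. Our main results, Theorems \ref{thm:A} and \ref{thm:B}, say that if an analytic wall is not free, then
\begin{itemize}
\item the energies at which there is an analytic first integral near even one grazing vector form a polar set, hence a set of Hausdorff dimension zero;
\item the energies at which a grazing collar is continuously foliated by invariant curves form an at most countable set.
\end{itemize}
The wall need not be closed or convex, the energies need not be large, and the system without the wall need not be integrable. For the Kepler-Coulomb and Hooke problems it follows that the list of Takeuchi and Zhao is complete among analytic walls (Theorem \ref{thm:C}). This covers tables like Boltzmann's, in which the wall crosses the zero-velocity curve at negative energy. Theorem \ref{thm:D} is a converse to the method of \cite{Zhao} itself.

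The proof treats the energy as a complex parameter. Near grazing, the billiard map has a formal invariant foliation whose coefficients are rational in the energy, with linearly growing degrees. Convergence therefore spreads from a non-polar set of energies to the complex plane. If the wall is not free, there is an energy at which its reaction on a sliding particle has an isolated zero, and we show that the series cannot converge around such a zero.

Several ingredients have earlier sources. The formal foliation is that of Lazutkin \cite{Lazutkin} and Marvizi-Melrose \cite{MM}. The use of the Bernstein-Walsh inequality to spread convergence is taken from P\'erez-Marco's work on Birkhoff normal forms \cite{PM}. Inflection points occur as obstructions in Mather's theorem \cite{Mather} and, in the complex domain, in the study of polynomial integrals \cite{BM}. The passage from a continuous to an analytic foliation is carried out for Euclidean billiards in \cite{OA1}, \cite{OA2}, by a Newton method with division at the resonances. We borrow this idea and prove the version with a parameter which we need.

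Section \ref{sec:2} constructs the formal foliation. Sections \ref{sec:3} and \ref{sec:4} treat the two notions of integrability. The applications to surfaces of constant curvature and to projective dynamics are in Sections \ref{sec:5} and \ref{sec:6}, and Section \ref{sec:7} discusses the limits of the results.

\section{Grazing Dynamics of Mechanical Billiards}\label{sec:2}

Let $(M,g,U)$ be a real-analytic mechanical system on a surface, with force function $U$ (the negative of the potential). The wall $W\subset M$ is a connected, regular, cooriented analytic curve. Let $s$ be arclength on $W$ and $y$ the signed distance to $W$. Then
$$g=\mu^2ds^2+dy^2,\qquad \mu=1-\kappa(s)y+O(y^2),$$
where $\kappa$ is the geodesic curvature. With momenta $(v,w)$ conjugate to $(s,y)$, the energy is $H=\frac12(v^2/\mu^2+w^2)-U$, and
\begin{equation}\label{eq:motion}
\dot s=\frac{v}{\mu^2},\qquad \dot y=w,\qquad \dot v=\frac{\mu_s}{\mu^3}v^2+U_s,\qquad \dot w=\frac{\mu_y}{\mu^3}v^2+U_y .
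\end{equation}
In formulas not involving $y$, the functions $U,U_s,U_y$ are evaluated at $y=0$. A particle sliding along $W$ with energy $E$ receives from the wall the \emph{normal reaction}
$$N(s,E)=2\kappa(E+U)-U_y .$$

\begin{defi}
The wall is \emph{free} if $\kappa\equiv0$, or if $N(\cdot,E_0)\equiv0$ for some $E_0\in\R$.
\end{defi}

In the second case \eqref{eq:motion} shows that $W$ is an orbit of $(M,g,U)$ where $E_0+U>0$, and an orbit of $(M,g,-U)$ where $E_0+U<0$. If $E_0+U\equiv 0$ on $W$, then $W$ consists of equilibria.

Write the phase points over $W$ as $(s,v,w)$, and call them \emph{grazing} if $w=0$. Start a solution of \eqref{eq:motion} at such a phase point, close to a grazing vector with $N\ne0$. The equation $y(\tau)/\tau=0$ has a unique small root $\tau=2w/N+O(w^2)$, and we put
$$T(s,v,w)=(s(\tau),v(\tau),-w(\tau))=\Bigl(s+\frac{2v}{N}w,\ v+\frac{2U_s}{N}w,\ w\Bigr)+O(w^2).$$
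For $wN>0$ this is the billiard map. It is analytic across $w=0$ and extends holomorphically to complex data. It preserves each surface $\Sigma_E=\{y=0,\ H=E\}$ and the form $ds\wedge dv$ on it. Each of the involutions $v\mapsto -v$ and $w\mapsto-w$ conjugates $T$ to $T^{-1}$.

\begin{defi}
The billiard is \emph{analytically integrable at the energy $E$} if, near some grazing vector of $\Sigma_E$ with $vN\neq0$, there is a non-constant analytic function $F$ on $\Sigma_E$ with $F\circ T=F$.
\end{defi}

The grazing vector, its neighborhood and $F$ may depend arbitrarily on $E$. A non-constant analytic function on the energy level near this vector, invariant under the flow and the reflection, restricts to such an $F$. This holds on whichever side of the wall the particle moves.

Substitution of $T$ defines an automorphism $T^*$ of the ring of formal power series in $w$ with holomorphic coefficients, and $T^*-1$ raises the order in $w$. Hence
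$$Z=\log T^*=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}(T^*-1)^j$$
is a derivation, that is, a formal vector field, with $\exp Z=T^*$. The construction commutes with changes of coordinates which preserve $\{w=0\}$. The field $Z$ annihilates every $T$-invariant function, so it is tangent to the $\Sigma_E$. Both involutions above send $Z$ to $-Z$. Where $v\neq 0$ we use $(s,w)$ as coordinates on $\Sigma_E$. The formal integral curves of $Z$ are then given by
\begin{equation}\label{eq:R}
\frac{dw}{ds}=R:=\frac{Z(w)}{Z(s)}=\sum_{k\ge1}R_k\,w^k .
\end{equation}

From now on $\Delta$ denotes a disc in the complex $s$-plane, centered at a point of $W$, such that $\mu^{\pm1}$ and $U$ are holomorphic near $\overline\Delta\times\{0\}$.

\begin{prop}\label{prop:R}
The coefficients $R_k$ have the following properties.
\begin{enumerate}
\item They are holomorphic functions of $(s,E)\in\Delta\times\C$ wherever $N\ne0$.
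\item $P_k=\bigl((E+U)N\bigr)^{21k}R_k$ is a polynomial in $E$ of degree at most $53k$, with coefficients holomorphic in $\Delta$.
\item Let $\nu^2=2(E+U)$ and $w=\nu\omega$. Where $\kappa\ne0$, the coefficients of \eqref{eq:R} written in the variables $(s,\omega)$ are holomorphic in $(s,1/E)$ at $1/E=0$. There they equal those of the billiard without force. In particular $R_k=O(|E|^{(1-k)/2})$ as $E\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In the variables $(s,v,w)$ both $Z(s)$ and $Z(w)$ are odd in $v$, and $Z(s)/v=2w/N+O(w^2)$. So the coefficients of their quotient are holomorphic in $(s,v^2)$, including at $v=0$. Now substitute $v^2=2(E+U)-w^2$.

(2) Write $v=\nu(1-w^2/\nu^2)^{1/2}$ and $N=\kappa\nu^2-U_y$. Let $B_n$ be the space of fractions $P/(\nu N)^n$, where $P$ is a polynomial in $\nu$ of degree at most $4n$ with coefficients holomorphic in $\Delta$. Then $B_n\subset B_{n+1}$, $B_nB_l\subset B_{n+l}$, and $\nu$, $1/\nu$, $1/N$, $N/\nu$ lie in $B_1$. The derivative at fixed energy, $\partial=\partial_s+(U_s/\nu)\partial_\nu$, maps $B_n$ to $B_{n+2}$.

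By \eqref{eq:motion}, the coefficient of $\tau^i$ in each of $s(\tau)-s$, $y(\tau)/\tau$ and $w(\tau)$ is a polynomial of degree at most $i+1$ in the initial momenta. After substituting for $v$, the coefficient of $\tau^iw^j$ thus lies in $B_{i+j+1}$. The equation for the flight time becomes
$$\tau=\frac{2w}{N}+\frac2N\sum_{i+j\ge2}c_{ij}\tau^iw^j,\qquad c_{ij}\in B_{i+j+1}.$$
By induction the coefficient of $w^k$ in $\tau$ lies in $B_{5k-4}$. Indeed, a term with $i+j=n\ge2$ contributes an element of index at most $1+(n+1)+(5k-4n)\le5k-4$. It follows that the coefficients of $w^k$ in $T^*s-s$ and in $T^*w$ lie in $B_{5k}$.

Let $\mathcal R_d$ be the ring of series $\sum c_kw^k$ with $c_k\in B_{dk}$. We have $T^*w/w\in\mathcal R_{10}$, since its constant term is $1$. Taylor's formula
$$T^*(cw^k)=w^k\Bigl(\frac{T^*w}{w}\Bigr)^k\sum_{n\ge0}\frac{\partial^nc}{n!}(T^*s-s)^n$$
shows that $T^*$, and hence $Z$, preserves $\mathcal R_{10}$. Therefore $\frac{N}{2\nu w}Z(s)$ and $\frac{N}{2\nu w}Z(w)$, whose constant terms are $1$ and $0$, lie in $\mathcal R_{21}$. So does $R$. Thus $P_k$ is a polynomial in $\nu$ of degree at most $105k$, and it is even in $\nu$ by (1).

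(3) Divide all velocities by $\sqrt{2E}$. In the variables $(s,\omega)$ the map $T$ becomes the billiard map of the force function $U/(2E)$ at energy $1/2$. Its normal reaction at $1/E=0$ is $\kappa\neq0$, so it is holomorphic in $1/E$ there. The new coefficients are $R_1-U_s/\nu^2$ and $\nu^{k-1}R_k$ for $k\ge2$.
\end{proof}

We say that $R$ \emph{converges at} $(s_0,E)$ if $|R_k(s,E)|\le C^k$ for some $C$, all $k$, and all $s$ in a complex neighborhood of $s_0$. If $F$ is a non-constant analytic invariant of $T$ on $\Sigma_E$, then $ZF=0$, that is,
\begin{equation}\label{eq:F}
F_s+RF_w=0 .
\end{equation}
Hence $F_w\not\equiv0$, say $F_w=w^j(c(s)+O(w))$ with $c\not\equiv0$. Then $R=-F_s/F_w$ converges wherever $c\ne0$. In particular, \emph{analytic integrability at $E$ implies that $R$ converges at $(s,E)$ for some real $s$.}

\section{Walls of Analytically Integrable Billiard Models}\label{sec:3}

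We call a set \emph{polar} if it lies in a countable union of compact sets of logarithmic capacity zero. Polar sets have Hausdorff dimension zero. We use the Bernstein-Walsh inequality \cite[\S5.5]{Ransford} in the following form. If $\mathcal K\subset\C$ is compact of positive capacity and $\mathcal B\subset\C$ is bounded, there is a constant $c$ such that $\sup_{\mathcal B}|P|\le c^{\deg P}\max_{\mathcal K}|P|$ for every polynomial $P$.

\begin{prop}\label{prop:spread}
Let $S\subset W$. Suppose that the set of real $E$ such that $R$ converges at $(s,E)$ for some $s\in S$ is not polar. Then there is a disc $\Delta$ meeting $S$ such that, on each compact subset of
$$\{(s,E)\in\Delta\times\C:\ (E+U)N\ne0\},$$
an estimate $|R_k|\le C^k$ holds for all $k$.
\end{prop}

\begin{proof}
For a disc $\Delta$ with rational center and radius which meets $S$, and a positive integer $l$, let
$$\mathcal K(\Delta,l)=\{E\in[-l,l]:\ |P_k(s,E)|\le l^k\ \text{ for all }k\ge1,\ s\in\Delta\}.$$
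These countably many compact sets cover the given set of energies, so one of them has positive capacity. Apply the Bernstein-Walsh inequality to each polynomial $P_k(s,\cdot)$, whose degree is at most $53k$.
\end{proof}

We next show that $R$ cannot converge all around an isolated zero of $N$. A zero of order $n\ge1$ is modeled by the equation
$$\eta''(r)=-cr^n,\qquad c=(n+1)(n+2),$$
with reflection at $\eta=0$. The solution with $\eta(1)=0$, $\eta'(1)=z$ is $\eta=1-r^{n+2}+(z+n+2)(r-1)$. Its second zero $r(z)$, with $r(0)=1$, is determined by
$$p(r(z))=z,\qquad p(r)=r+r^2+\dots+r^{n+1}-(n+1).$$
The reflected velocity, rescaled so as to start again from $r=1$, is
$$G(z)=-\frac{\eta'(r(z))}{r(z)^{n+1}}=-p\Bigl(\frac1{r(z)}\Bigr).$$
From $p'(1)=c/2$ and $p''(1)=nc/3$ we get
\begin{equation}\label{eq:model}
r(z)=1+\frac2cz+O(z^2),\qquad G(z)=z-\frac{2(2n+3)}{3c}z^2+O(z^3).
\end{equation}

\begin{lem}\label{lem:model}
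For $n\geq 1$ there is no odd holomorphic germ $\Phi(z)=z^3+\cdots$ with
\begin{equation}\label{eq:Phi}
\Phi(z)=r(z)^{2n+3}\,\Phi(G(z)).
\end{equation}
\end{lem}

\begin{proof}
On the closed unit disc $\Re p\le0$, with equality only at $r=1$. The polynomial $p+n+2$ has simple zeros, all on the unit circle. By the Gauss-Lucas theorem the critical points of $p$ lie in the open unit disc, so its critical values have negative real part.

Hence $r(z)$ extends holomorphically to a neighborhood of the closure of $\Pi=\{\Re z>0\}$, and $|r(z)|>1$ on $\overline\Pi\setminus\{0\}$. Consequently $G$ is bounded on $\overline\Pi$ and maps $\overline\Pi\setminus\{0\}$ into $\Pi$. By \eqref{eq:model} the iterates $G^j$ tend to $0$ on a small positive interval. By Vitali's theorem they tend to $0$ locally uniformly on $\Pi$.

Suppose that $\Phi$ exists. For $z\in\Pi$ the expression
$$\Phi(G^j(z))\prod_{i<j}r(G^i(z))^{2n+3}$$
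is independent of $j$ for $j$ large. It extends $\Phi$ to a holomorphic solution of \eqref{eq:Phi} on $\Pi$. The right side of \eqref{eq:Phi} then continues $\Phi$ across every non-zero point of the imaginary axis. The identity $\Phi(-z)=-\Phi(z)$ persists along this axis, and so $\Phi$ extends to an odd entire function.

As $z\to\infty$ in $\overline\Pi$, we have $|r(z)|\sim|z|^{1/(n+1)}$ and $G(z)\to n+1\in\Pi$. Therefore $\Phi(z)=O(|z|^{(2n+3)/(n+1)})$ in $\C$. The exponent is less than $3$, so $\Phi$ is a polynomial of degree at most $2$. This contradicts $\Phi=z^3+\cdots$.
\end{proof}

\begin{prop}\label{prop:zero}
Fix $E$, and let $\Gamma=\{(s,v)\in\Delta\times\C:\ v^2=2(E+U)\}$ be the complex curve of grazing vectors. Suppose that $N|_\Gamma$ has an isolated zero at a point $\xi$ where $(v,U_s)\ne(0,0)$. Then there is no punctured neighborhood of $\xi$ in $\Gamma$ at all points of which $R$ converges.
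\end{prop}

\begin{proof}
Near $\xi$ the complex level $\{H=E\}$ is smooth, and $\Gamma$ is cut out in it by the independent equations $y=w=0$. At $\xi$ the vector field \eqref{eq:motion} is non-zero, and it is tangent to $\Gamma$ because $N=0$. Choose a holomorphic function $t$ on the level with $t(\xi)=0$ and $\dot t=1$. Then $(t,y,w)$ are local coordinates on the level, and the motion is given by
$$\ddot y=f(t,y,\dot y),\qquad f(t,0,0)=-N=-ct^n(1+O(t)),\qquad n\ge1,\quad c\neq 0.$$
Multiplying $y$ and $w$ by a constant, we may take $c=(n+1)(n+2)$.

Consider the solution leaving the wall at time $t$ with $w=t^{n+1}z$, and write $y(tr)=t^{n+2}\eta(r)$. Then
$$\eta''=t^{-n}f(tr,t^{n+2}\eta,t^{n+1}\eta'),\qquad\eta(1)=0,\quad\eta'(1)=z .$$
The right side is holomorphic at $t=0$, where it equals $-cr^n$. So in the coordinates $(t,z)$ the billiard map extends holomorphically to a full neighborhood of the origin:
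$$T(t,z)=\bigl(t\,r(t,z),\,G(t,z)\bigr),\qquad r(t,z)=1+O(z),\quad G(t,z)=z+O(z^2).$$
Here $r(0,z)=r(z)$ and $G(0,z)=G(z)$ are the functions of the model.

Since $T^*$ preserves the ideal $(t)$, we have $Z=\alpha\,t\partial_t+\beta\,\partial_z$. Here $\alpha=O(z)$ and $\beta=O(z^2)$ are formal series in $z$ with coefficients holomorphic on a common disc $|t|\le t_0$. The coefficient of $z$ in $\alpha$ has no zero there if $t_0$ is small. Thus $\beta/\alpha=\sum_{k\ge1}Q_k(t)z^k$, with all $Q_k$ holomorphic for $|t|\le t_0$.

Suppose that $R$ converges at all points with $0<|t|\le t_0$. For small $t_0$ we have $vN\ne0$ at these points, and both $(s,w)$ and $(t,z)$ are coordinates on $\Sigma_E$ there. The field $Z$ is a formal multiple of the convergent field $\partial_s+R\partial_w$, so $\beta/\alpha$ converges near each of these points. By compactness $|Q_k|\le C^k$ on the circle $|t|=t_0$. By the maximum principle, $Q(z)=\sum Q_k(0)z^k$ converges.

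On the quotient by $(t)$, and on $(t)/(t^2)$, the operator $T^*$ acts as substitution of the model map $(t,z)\mapsto(t\,r(z),G(z))$. The formal generator of the model map is therefore $Z_0=\alpha(0,z)\,t\partial_t+\beta(0,z)\,\partial_z$. By \eqref{eq:model}, $Q(z)=-\frac{2n+3}3z+\cdots$. Moreover $Q$ is odd, because $z\mapsto-z$ sends $Z$ to $-Z$. Hence the equation
$$\Phi'/\Phi=-(2n+3)/Q$$
has an odd holomorphic solution $\Phi=z^3+\cdots$. It satisfies $Z_0(t^{2n+3}\Phi)=0$, so $t^{2n+3}\Phi$ is invariant under the model map. This is \eqref{eq:Phi}, which contradicts Lemma \ref{lem:model}.
\end{proof}

\begin{theo}\label{thm:A}
Let $(M,g,U)$ be an analytic mechanical system on a surface and $W$ a connected analytic wall. If the billiard is analytically integrable at a non-polar set of energies, then $W$ is free.
\end{theo}

\begin{proof}
Let $\Delta$ be given by Proposition \ref{prop:spread} with $S=W$, and suppose that $W$ is not free. Then $\kappa$ has only isolated zeros, and away from them
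$$N=2\kappa\,(E-e(s)),\qquad e=\frac{U_y}{2\kappa}-U .$$
By analyticity $e$ is not constant on any interval. In particular $(U_s,U_y)$ does not vanish identically on any interval. Choose a real $s_1\in\Delta$ at which $\kappa\ne0$ and $(U_s,U_y)\ne(0,0)$, and put $E=e(s_1)$.

A point $\xi=(s_1,v_1)$ of $\Gamma$ satisfies $v_1^2=U_y/\kappa$, where $v_1$ may be imaginary. Thus $(v_1,U_s)\ne(0,0)$, and $\xi$ is an isolated zero of $N|_\Gamma$. At all other points of $\Gamma$ near $\xi$ we have $(E+U)N\ne0$, so $R$ converges there by Proposition \ref{prop:spread}. This contradicts Proposition \ref{prop:zero}.
\end{proof}

\section{Billiard Models with a Foliated Collar}\label{sec:4}

A \emph{closed sliding orbit} of energy $E$ is a compact component of the real curve $\{v^2=2(E+U)\}\subset T^*W$ on which $(v,U_s)\ne(0,0)$ and $N\ne0$. It either runs around a closed wall, or oscillates between two points of the zero-velocity curve, as in Boltzmann's model. We coorient $W$ so that $N>0$ on it.

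\begin{defi}
The billiard is \emph{Birkhoff integrable at the energy $E$} if some closed sliding orbit has a neighborhood in $\Sigma_E\cap\{w\ge0\}$ homeomorphic to $S^1\times[0,1)$, in such a way that the sliding orbit is $S^1\times\{0\}$ and every circle $S^1\times\{b\}$ is $T$-invariant.
\end{defi}

Each closed sliding orbit belongs to an analytic family parametrized by the energy. We first put $T$ in Lazutkin's form along such a family.

\begin{lem}\label{lem:Laz}
For every $n\ge2$ there are analytic coordinates $(x,h)\in\R/\Z\times\R$ on $\Sigma_E$, depending analytically on $E$, in which the sliding orbit is $\{h=0\}$,
$$T(x,h)=\bigl(x+h+O(h^n),\ h+O(h^{n+1})\bigr),$$
and $T$ preserves a form $a\,dx\wedge dh$ with $a=h+O(h^2)$.
\end{lem}

\begin{proof}
Start with coordinates $(x,w)$ in which $T=(x+b(x)w+O(w^2),\,w+O(w^2))$ and $b>0$. The projection of $\Sigma_E$ to the $(s,v)$-plane has a fold along $w=0$. So $ds\wedge dv=(a_1(x)w+O(w^2))\,dx\wedge dw$ with $a_1\ne0$. Replace $x$ by $X(x)$, where $X'=\text{const}\cdot|a_1/b^2|^{1/3}$ has mean $1$, and put $h=X'bw$. Up to a constant factor the form becomes $(h+O(h^2))\,dx\wedge dh$, and $T=(x+h+O(h^2),\,h+\gamma(x)h^2+\cdots)$. Invariance of the form gives $3\gamma=0$. This is the case $n=2$.

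Now let $T=(x+h+\varphi(x)h^n+\cdots,\ h+\gamma(x)h^{n+1}+\cdots)$, and denote means by bars. Replacing $h$ by $h-\psi(x)h^n$, with $\psi'=\gamma-\bar\gamma$, makes $\gamma$ constant. This constant is zero, since otherwise $T$ or $T^{-1}$ would map a thin annulus $\{0<h<c\}$ strictly into itself. Finally, for the resulting $\varphi$, replace $(x,h)$ by $(x-\chi(x)h^{n-1},\ h+\bar\varphi h^n)$ with $\chi'=\varphi-\bar\varphi$. This gives the case $n+1$.
\end{proof}

Put $T_0(x,h)=(x+h,h)$. For $0<\lambda\le\sigma\le1$ and $\frac12\le t\le1$ define
$$D_t=\{(x,h)\in\C/\Z\times\C:\ |\Im x|<t\sigma,\ |h|<t\lambda\},\qquad L_t=D_t\cap T_0^{-1}D_t .$$
We expand functions as $\varphi=\sum_k\varphi_k(h)e^{2\pi ikx}$. Given a small $\delta>0$, we write $X\lesssim Y$ for $|X|\le C(\delta\lambda)^{-A}Y$, with absolute constants $C$ and $A$.

\begin{lem}\label{lem:div}
Let $\varphi$ be holomorphic on $L_t$ with $|\varphi|\le\varepsilon$. Suppose that $|\varphi_k(j/k)|\le\eta\,e^{-2\pi|k|t\sigma}$ for all integers $j$ and $k\ne0$ with $|j/k|<t\lambda$. Then
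$$\varphi=\varphi_0+\chi\circ T_0-\chi+\varrho,$$
with holomorphic functions $\chi\lesssim\varepsilon$ on $D_{t-\delta}$ and $\varrho\lesssim\eta$ on $L_{t-\delta}$. The map $\varphi\mapsto\chi$ is linear and preserves reality. If $\varphi=\psi\circ T_0-\psi$ with $\psi$ holomorphic on $D_t$, then $\chi=\psi-\psi_0$.
\end{lem}

\begin{proof}
Put $M_k(h)=\max(1,|e^{2\pi ikh}|)$. Shifting the contour in $x$ within $L_t$ gives
$$|\varphi_k(h)|\le\varepsilon M_k(h)e^{-2\pi|k|t\sigma}.$$
Choose radii $\lambda_k=\lambda_{-k}\in((t-\delta/2)\lambda,t\lambda)$ with $\operatorname{dist}(k\lambda_k,\Z)\ge\delta\lambda/8$. On $|h|=\lambda_k$ we have $|e^{2\pi ikh}-1|\ge c\,\delta\lambda M_k(h)$, with an absolute constant $c>0$. Define $\chi_0=0$ and
$$\chi_k(h)=\frac1{2\pi i}\oint_{|\zeta|=\lambda_k}\frac{\varphi_k(\zeta)}{e^{2\pi ik\zeta}-1}\,\frac{d\zeta}{\zeta-h}.$$
Then $\chi_k\lesssim\varepsilon e^{-2\pi|k|t\sigma}$ for $|h|<(t-\delta)\lambda$. By the residue theorem,
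$$\varrho_k(h):=\varphi_k-(e^{2\pi ikh}-1)\chi_k=\sum_{|j/k|<\lambda_k}\varphi_k(j/k)\,\frac{e^{2\pi ikh}-1}{2\pi i(kh-j)} .$$
Each fraction has modulus at most $M_k(h)$, so $|\varrho_k|\le3|k|\eta M_ke^{-2\pi|k|t\sigma}$. On $L_{t-\delta}$ we have $M_k(h)|e^{2\pi ikx}|\le e^{2\pi|k|(t-\delta)\sigma}$. Summing over $k$ gives both bounds. The last assertion is Cauchy's formula.
\end{proof}

\begin{prop}\label{prop:newton}
Suppose that the billiard is Birkhoff integrable at uncountably many energies. Then some of the sliding orbits concerned lie in a family, parametrized by an interval of energies, near each member of which $T$ is analytically conjugate to $T_0$ near $\{h=0\}$.
\end{prop}

\begin{proof}
\emph{Step 1: preparation.} Take the coordinates of Lemma \ref{lem:Laz}, with an absolute constant $n$ to be fixed in Step 5. Countably many local families contain all closed sliding orbits. We may therefore assume that uncountably many of the given orbits lie in one family, over a compact interval of energies inside a complex disc $\mathcal D$. We may also assume that, for $E\in\mathcal D$, the normal form holds uniformly for $|\Im x|<2\sigma$ and small $|h|$.

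The symmetry $w\mapsto-w$ extends each foliation to both sides of $h=0$. Near $h=0$ the map $T$ is a twist map, and on each side it preserves an area form. By Birkhoff's theorem \cite[Ch.~I]{Herman}, an invariant essential simple closed curve of such a map is a graph over $x$. This applies to the leaves close to $h=0$. Both $T$ and $T^{-1}$ preserve the order on such a graph, and their derivatives are close to those of $T_0^{\pm1}$. Thus two points of a lifted graph with differences $d_x>0$ and $d_h$ satisfy $d_x\pm d_h+\frac1{10}(d_x+|d_h|)>0$, so the graph is $2$-Lipschitz. Consequently there is an infinite set $\mathcal E$ of real energies, accumulating in $\mathcal D$, such that for all small $\lambda$ and all $E\in\mathcal E$, every real point with $|h|<\lambda$ lies on an invariant $2$-Lipschitz graph.

We now change coordinates repeatedly. At each stage, for all $E\in\mathcal D$, we shall have
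$$T=(x+h+f,\ h+\gamma),\qquad |f|,|\gamma|\le\varepsilon\ \text{ on }L_t .$$
The invariant form $a\,dx\wedge dh$ will satisfy $|a-h|\le\lambda/8$ on $D_t$. The map $\Psi:D_t\to D_1$ to the initial coordinates will satisfy $\|D\Psi-I\|\le1/10$. All objects are holomorphic in $E$ and real for real arguments.

In Steps 2--4 we assume $\varepsilon\le c(\delta\lambda)^{A}$ for suitable absolute constants. Each use of Cauchy's estimates, of Lemma \ref{lem:div} or of a change of coordinates lowers $t$ by a bounded multiple of $\delta$. We keep writing $t$ for the lowered value.

\smallskip
\emph{Step 2: resonances.} Let $1\le k\le\varepsilon^{-1/10}$, $|j/k|<(t-\delta)\lambda$ and $|\Im x|<(t-\delta)\sigma$. For $|h-j/k|\le2k\varepsilon$ the iterates $(x_l,h_l)=T^l(x,h)$, $l\le k$, stay in $L_{t-\delta/2}$, and
$$|h_l-h|\le k\varepsilon,\qquad|x_l-x-lh|\le k^2\varepsilon .$$
By Rouch\'e's theorem the equation $x_k=x+j$ has a unique solution $h=Y(x,E)$ in this disc. It is holomorphic, and real for real arguments.

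Let $x$ be real and $E\in\mathcal E$. The points $\Psi(x,Y)$ and $\Psi(x,h_k)$ lie on one $2$-Lipschitz graph. Since $\|D\Psi-I\|\le1/10$, this forces $h_k=Y$. By the identity theorem, $(x,Y)$ is a fixed point of $T^k$ for \emph{all} complex $x$ and $E$ under consideration. (For this use of analyticity in the parameter, compare \cite{FS}.)

The Jacobian of $T^k$ at a fixed point equals $1$. In the initial coordinates this follows from the invariant form if $h\ne0$, and from the normal form if $h=0$. Along our periodic orbit we therefore have
$$\sum_{l<k}\gamma(x_l,h_l)=0,\qquad\prod_{l<k}\det DT(x_l,h_l)=1 .$$
Moreover $\det DT-(1+f_x+\gamma_h-\gamma_x)\lesssim\varepsilon^2$. Replacing $(x_l,h_l)$ by $(x+lj/k,\,j/k)$ gives
$$\sum_{l<k}\gamma\Bigl(x+\frac{lj}k,\frac jk\Bigr)\lesssim k^3\varepsilon^2,\qquad\sum_{l<k}f_x\Bigl(x+\frac{lj}k,\frac jk\Bigr)\lesssim k^3\varepsilon^2+k\sup|\gamma| .$$
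Take the Fourier coefficients of index $\pm k$ in these estimates. After lowering $t$ we obtain
\begin{equation}\label{eq:res}
\gamma_k(j/k)\lesssim\varepsilon^{17/10}e^{-2\pi|k|t\sigma},\qquad f_k(j/k)\lesssim\bigl(\varepsilon^{17/10}+\sup|\gamma|\bigr)e^{-2\pi|k|t\sigma}.
\end{equation}
These bounds also hold for $|k|>\varepsilon^{-1/10}$. For such $k$, lowering $t$ by $\delta$ gains the factor $e^{-2\pi|k|\delta\sigma}\lesssim|k|^{-10}\le\varepsilon$ in the trivial bound. So \eqref{eq:res} holds for all $k\ne0$ and $|j/k|<t\lambda$.

\smallskip
\emph{Step 3: the mean of $\gamma$.} From $(a\circ T)\det DT=a$ we get $a\circ T_0-a\lesssim\varepsilon$. The last assertion of Lemma \ref{lem:div} gives $a-a_0\lesssim\varepsilon$. Put $b(x,h)=\int_0^ha(x,\zeta)\,d\zeta$. The form $T^*(b\,dx)-b\,dx$ is closed. Its period vanishes, as we see by integrating over the circle of fixed points found in Step 2 for $j=0$, $k=1$. Integrating instead over a circle on which $h$ and $\Im x$ are constant, and using Cauchy's theorem, we find
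$$\oint\bigl(b(x_1,h+\gamma)-b(x_1,h)\bigr)\,dx_1=0,\qquad x_1=x+h+f .$$
Hence $a_0\gamma_0\lesssim\varepsilon^2$. Since $|a_0|\ge\lambda/4$ on $|h|=t\lambda$, the maximum principle gives $\gamma_0\lesssim\varepsilon^2$.

\smallskip
\emph{Step 4: two corrections.} Apply Lemma \ref{lem:div} to $\gamma$, and pass to the coordinates $(x,h-\chi)$. In terms of the old variables, the new errors are $f+\chi\lesssim\varepsilon$ and
$$\gamma-(\chi\circ T-\chi)=\gamma_0+\varrho-(\chi\circ T-\chi\circ T_0)\lesssim\varepsilon^{17/10}.$$
Repeat Step 2 in these coordinates. By \eqref{eq:res}, Lemma \ref{lem:div} now applies to the new $f$ with $\eta\lesssim\varepsilon^{17/10}$. With the resulting $\chi$ and $\varrho$, pass to the coordinates $(x-\chi,\,h+f_0(h))$. The errors become
$$\varrho-(\chi\circ T-\chi\circ T_0)\qquad\text{and}\qquad\gamma+f_0(h+\gamma)-f_0(h),$$
and both are $\lesssim\varepsilon^{3/2}$. The two changes of coordinates differ from the identity by $\lesssim\varepsilon$ on $D_t$. They are thus invertible on a slightly smaller domain, and they alter $a$ and $D\Psi$ by $\lesssim\varepsilon$.

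\smallskip
\emph{Step 5: convergence.} Iterate with $\delta_i=2^{-i}\delta_0$, where the absolute constant $\delta_0$ is so small that $t$ stays above $1/2$. The errors satisfy
$$\varepsilon_{i+1}\le C(\delta_i\lambda)^{-A}\varepsilon_i^{3/2}.$$
Hence there are absolute constants $c',A'$ with the following property. If $\varepsilon_0\le c'\lambda^{A'}$, then $\varepsilon_i\to0$ superexponentially, and the assumptions on $\varepsilon$, $a$ and $\Psi$ hold at every stage. Take $n>A'$. Since $\varepsilon_0=O(\lambda^n)$ and initially $a-h=O(\lambda^2)$, it suffices to take $\lambda$ small. The maps $\Psi$ then converge on $D_{1/2}$ to a conjugacy between $T_0$ and $T$, for every $E\in\mathcal D$. It sends the circle of fixed points of $T_0$ to that of $T$.
\end{proof}

\begin{theo}\label{thm:B}
Let $(M,g,U)$ be an analytic mechanical system on a surface and $W$ a connected analytic wall. If the billiard is Birkhoff integrable at uncountably many energies, then $W$ is free.
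\end{theo}

\begin{proof}
The final coordinate $h$ of Proposition \ref{prop:newton} is an analytic first integral for an interval of energies. Apply Theorem \ref{thm:A}.
\end{proof}

\section{Integrable Billiard Models in Constant Curvature}\label{sec:5}

Let $M$ be the plane, the sphere or the pseudosphere (hyperbolic plane), of curvature $K=0,1,-1$. Let $(r,\phi)$ be geodesic polar coordinates, and put $u=1/r$, $\cot r$, $\coth r$ respectively. The metric is $dr^2+d\phi^2/(u^2+K)$, and $du/dr=-(u^2+K)$. The Kepler-Coulomb and Hooke problems have the force functions
$$U=mu\qquad\text{and}\qquad U=m/u^2,\qquad m\ne0 .$$
We take walls in the open set where $u$ and $U$ are analytic. A radial geodesic preserves the square of the angular momentum $L$ and has $N\equiv0$, and we leave this trivial case aside.

\begin{theo}\label{thm:C}
Let $W$ be a connected analytic wall, not contained in a radial geodesic, for the Kepler-Coulomb or the Hooke problem on $M$. The following are equivalent.
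\begin{enumerate}
\item The billiard is analytically integrable at a non-polar set of energies.
\item After a rotation about the center, $W$ lies on a curve $u=a+b\cos\phi$ in the Kepler-Coulomb case, or $u^2=a\cos^2\phi+b\sin^2\phi$ in the Hooke case. That is, $W$ is an arc of a geodesic or of a focused, respectively centered, conic.
\item The billiard has a first integral of degree two in the velocities which is non-constant on every energy level meeting $\{E+U>0\}$.
\end{enumerate}
They hold whenever the billiard is Birkhoff integrable at uncountably many energies.
\end{theo}

\begin{proof}
Assume (1), or Birkhoff integrability at uncountably many energies. By Theorems \ref{thm:A} and \ref{thm:B}, $W$ is free. There are no equilibria, so an arc of $W$ is a non-radial orbit for one of the force functions $U$, $-U$, $0$. Denote $d/d\phi$ by a prime. Along a non-radial orbit for $U$ we have $p_r=-Lu'$ and
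$$L^2(u''+u)=\frac{dU}{du},\qquad\frac{L^2}2(u'^2+u^2+K)-U=E .$$
Thus $u''+u$ is constant in the Kepler-Coulomb case, and $(u^2)''+4u^2$ is constant in the Hooke case, whatever the real value of $m$. This gives (2) on an arc, and by analyticity on all of $W$.

That (2) implies (3) is known \cite{GJ}, \cite{Zhao}, \cite{TZ1}, \cite{TZ2}, and we include the short check. By the equations above, the two problems have the respective first integrals
$$A=(L^2u-m)\cos\phi+Lp_r\sin\phi,\qquad I=(p_r\cos\phi-Lu\sin\phi)^2-\frac{2m\cos^2\phi}{u^2}.$$
Along a wall $u=u(\phi)$ the normal and tangential covectors are $(p_r,L)=(u^2+K,u')$ and $(-u',1)$. A quadratic form is invariant under the reflection exactly when its polar form vanishes on this pair. For $L^2$ the value is $u'$. For the quadratic parts of $A$ and $I$, on the respective walls, the values are
$$\tfrac12(a^2-b^2+K)\sin\phi\qquad\text{and}\qquad-(a+K)\,b\,\frac{\sin\phi\cos\phi}{u} .$$
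Therefore
$$(a^2-b^2+K)L^2+2bA\qquad\text{and}\qquad(a+K)bL^2+(b-a)I$$
are first integrals of the respective billiards. Each either depends on $\phi$ or is a non-zero multiple of $L^2$, which gives (3).

Finally, (3) implies (1). Indeed $W$ is not radial, so $N\not\equiv0$, and grazing vectors with $vN\ne0$ exist for an interval of energies.
\end{proof}

For $K=a=0$ the first of these integrals is a multiple of $L^2-2A/b$, the integral of Gallavotti and Jauslin.

For closed convex walls in the plane, the shape can be determined for an arbitrary potential. This is the only place where we rely on the main theorem of the preprints \cite{OA1}, \cite{OA2}. It states that a smooth closed convex plane curve of positive curvature is an ellipse, provided that its billiard without force has a full grazing annulus continuously foliated by invariant essential curves.

\begin{cor}
Let $W$ be a closed convex analytic plane curve of positive curvature, and let $U$ be any function analytic near $W$. Suppose that the billiard is Birkhoff integrable at uncountably many energies, along sliding orbits which run around $W$. Then $W$ is an ellipse, and it is free.
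\end{cor}

\begin{proof}
The wall is free by Theorem \ref{thm:B}. By Proposition \ref{prop:newton} and \eqref{eq:F}, for an interval of energies $R$ converges at every $s\in W$. Apply Proposition \ref{prop:spread} with $S=\{s\}$, and then Proposition \ref{prop:R}(3) and the maximum principle in $1/E$. We find that equation \eqref{eq:R} for the billiard without force converges at every point of $W$.

The local first integrals of this equation are annihilated by $Z$, so they are invariant under the billiard map. Along its solutions the coordinate $h$ of Lemma \ref{lem:Laz} satisfies $dh/ds=Z(h)/Z(s)=O(h^n)$. Since $n$ is arbitrary, the analytic return map of the equation around $W$ is the identity. Its solutions therefore foliate a grazing annulus by closed invariant curves, and the quoted theorem applies.
\end{proof}

\section{Integrable Billiard Models and Projective Dynamics}\label{sec:6}

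Following \cite{P}, \cite{Zhao}, two mechanical systems are in non-trivial correspondence if they have the same unparametrized orbits and independent energies. The method of \cite{Zhao} obtains a billiard integral from a corresponding system with the same law of reflection. We show that in the non-degenerate case such a system always exists locally.

Suppose that $\kappa U_y>0$ at a point $s_0\in W$. This holds, for example, at a point of positive curvature of a convex wall around an attracting center. There is then a real grazing vector $\xi_0=(s_0,v_0,0)$ with $v_0\ne0$ and $N=0$. Let $F$ be an analytic function near $\xi_0$ in the full phase space, invariant under the flow and the reflection. Over the wall we can write $F=f(s,H,q)$ with $q=w^2$. We call $F$ \emph{non-degenerate} if $f_q\ne0$ at $\xi_0$.

\begin{theo}\label{thm:D}
If there is a non-degenerate analytic first integral near $\xi_0$, then near $s_0$ the system is of Liouville type and $W$ is a coordinate line. Moreover, the system has there a non-trivial corresponding system with the same law of reflection at $W$.
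\end{theo}

\begin{proof}
By \eqref{eq:F}, $wR=-f_s/(2f_q)$ where $N\ne0$, and the right side is holomorphic at $\xi_0$. So for $s$ near $s_0$, the function $R_k(s,\cdot)$ has no pole at the only zero of $N(s,\cdot)$. By Proposition \ref{prop:R} it is entire and $O(|E|^{(1-k)/2})$. Hence $R_k=0$ for $k\ge2$, and $R_1$ is independent of $E$.

Define a first integral $J$ near $\xi_0$ by the equation $f(s_0,H,J)=F$. Over the wall it satisfies $J_s+R_1(s)wJ_w=0$ at fixed energy, and it equals $w^2$ at $s=s_0$. Thus $J|_{y=0}=c(s)w^2$ with $c\ne0$.

Expand $J=\sum J_n(s,v,w)y^n$, and suppose that $J_0,\dots,J_n$ are even polynomials of degree at most $2$ in $(v,w)$. By $\dot J=0$ and \eqref{eq:motion}, $wJ_{n+1}$ is an odd polynomial of degree at most $3$. It vanishes for $w=0$ and $v$ near $v_0$, so it is divisible by $w$. By induction, $J$ is the sum of a quadratic form in the momenta and a function of position.

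The quadratic part of $J$ is an integral of the geodesic flow. Along $W$ it has distinct eigenvalues relative to $g$, with tangent and normal eigendirections. By the classical theorem on quadratic integrals \cite[Ch.~II]{Birkhoff}, there are local coordinates $(\alpha,\beta)$ along its eigendirections in which
$$g=(A-B)(d\alpha^2+d\beta^2),\qquad U=\frac{a-b}{A-B},$$
where $A,a$ depend only on $\alpha$, and $B,b$ only on $\beta$. In particular $W$ is a coordinate line. Adding one constant to both $A$ and $B$, we may assume $A>B>0$. The classical partner of this system (cf.\ \cite{P}) is
$$g'=\Bigl(\frac1B-\frac1A\Bigr)\Bigl(\frac{d\alpha^2}A+\frac{d\beta^2}B\Bigr),\qquad U'=\frac{aB-bA}{A-B}.$$
Separation of variables gives the orbits of both systems as
$$\frac{d\alpha^2}{EA+a-E'}=\frac{d\beta^2}{E'-b-EB},$$
where $E$ and $E'$ are their energies. Both metrics are diagonal, so they define the same reflection at a coordinate line.
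\end{proof}

\section{Concluding remarks}\label{sec:7}

Exceptional energies do occur. For the attracting planar Kepler problem, the map $z\mapsto z^2$ takes straight lines to the orbits of energy zero and preserves the law of reflection (see \cite{TZ1}, \cite{Zhao0}). The image of an ellipse lying in $\{\Re z>0\}$ is therefore integrable in both senses at $E=0$. It is a closed curve which does not surround the center, so it is not free. Thus no statement like Theorem \ref{thm:A} or \ref{thm:B} holds at a single energy.

The theorems reduce the search for integrable walls to the orbits of the force field. For uniform gravity, for instance, they leave only lines and parabolas with vertical axis. We do not claim that every free wall is integrable. A straight line is always free, so nothing is decided here about Boltzmann's model with centrifugal force. For constant $U$ every curve consists of equilibria, so the classical Birkhoff conjecture is not a special case.

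Finally, our walls are analytic, and our notions of integrability concern motion near grazing. We do not treat merely smooth walls, and, unlike \cite{BBDT} and \cite{BT}, we construct no chaotic orbits. It would be interesting to know whether a closed convex wall which is not free gives positive topological entropy at all but countably many large energies.

\end{document}
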